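\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,thmtools,thm-restate,enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2cm]{geometry}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma,proposition,corollary,question}
\declaretheorem[sibling=theorem,style=definition]{definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title[Ramsey numbers of $K_{s,n}$]{The counting bound for Ramsey numbers of $K_{s,n}$\\ is off by a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent A counting argument shows that the $q$-color Ramsey number of $K_{s,n}$ is at most $q^sn+O(1)$. For two colors and $s\leq 3$, this is sharp for infinitely many $n$. Beineke and Schwenk conjectured that, for 2-colorings of complete bipartite graphs, it is sharp for every $s$. We prove that for all fixed $s\geq 4$ and $q\geq 2$ the Ramsey number is $q^sn-\Theta(\sqrt n)$, both in complete and in complete bipartite graphs.
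\end{abstract}

\maketitle

\section{Introduction}

In \cite{KST}, K\H{o}v\'ari, S\'os and Tur\'an bounded the number of ones in a matrix without a large all-one submatrix by averaging over sets of rows. Applied to the most popular color class, their argument also bounds the Ramsey numbers of complete bipartite graphs, which were later studied by Chung and Graham \cite{CG} and by Beineke and Schwenk \cite{BS}. Let $r_q(K_{s,n})$ be the least $N$ such that every $q$-coloring of the edges of $K_N$ contains a monochromatic $K_{s,n}$. Define $b_q(K_{s,n})$ in the same way, with $K_{N,N}$ in place of $K_N$. For fixed $s$ and $q$, averaging gives
\begin{align}\label{eq:counting}
r_q(K_{s,n}),\ b_q(K_{s,n})\leq q^sn+O(1),
\end{align}
which we call the \textit{counting bound}.

Beineke and Schwenk conjectured that $b_2(K_{s,n})=2^s(n-1)+1$ whenever $s\leq n$. For $s\in\{2,3\}$, they used Hadamard matrices to obtain this value as a lower bound for infinitely many $n$. Irving \cite{Irving} found counterexamples with $s=n$, while Thomason \cite{Thomason} showed that the conjectured value is always an upper bound. For fixed $s$, the leading term is correct for any number of colors \cite{LTZ}.

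\begin{theorem}[Li, Tang and Zang]
For fixed $s,q\geq 2$, both $r_q(K_{s,n})$ and $b_q(K_{s,n})$ are equal to $(1+o(1))q^sn$.
\end{theorem}

A random coloring comes within $O(\sqrt{n\log n})$ of the counting bound. In the other direction, F\"uredi's refinement \cite{Furedi} of the K\H{o}v\'ari--S\'os--Tur\'an theorem can affect only the $O(1)$ term in \eqref{eq:counting}. To our knowledge, it was not known for any $s\geq 4$ whether the gap between the Ramsey numbers and the counting bound is unbounded.

\begin{question}\label{qu:main}
For fixed $s\geq 4$ and $q\geq 2$, what is the order of magnitude of $q^sn-r_q(K_{s,n})$ and of $q^sn-b_q(K_{s,n})$?
\end{question}

We answer this question for all such $s$ and $q$. The upper bounds use just one color class, so we phrase them in terms of matrices.

\begin{definition}[Density and codegree]
The \textit{density} of a 0/1-matrix, or of one of its rows, is the average of its entries. The \textit{codegree} of a tuple of rows is the number of columns in which all of them have a one. We write $\Delta_s(A)$ for the largest codegree of $s$ distinct rows of $A$.
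\end{definition}

Asymptotic statements about $M\times N$ matrices refer to sequences of matrices with $N\to\infty$. Our main results are as follows.

\begin{restatable}{theorem}{matrixthm}\label{thm:matrix}
Fix $s\geq 4$ and $p\in(0,1)$. If $A$ is an $M\times N$ 0/1-matrix with $M\geq N^{1-o(1)}$ and density at least $p-o(N^{-1/2})$, then
\begin{align*}
\Delta_s(A)\geq p^sN+\left((1-p)^2-o(1)\right)\sqrt{p^sN}.
\end{align*}
\end{restatable}

Together with a coloring by power residues, this determines the order of the second term of the Ramsey numbers.

\begin{restatable}{theorem}{ramseythm}\label{thm:ramsey}
Fix $s\geq 4$ and $q\geq 2$, and let $f(n)$ be either $r_q(K_{s,n})$ or $b_q(K_{s,n})$. Then
\begin{align*}
\left(1-\frac1q\right)^2-o(1)\leq \frac{q^sn-f(n)}{q^s\sqrt n}\leq (s-1)q^{s/2}+o(1).
\end{align*}
In particular, $f(n)=q^sn-\Theta(\sqrt n)$.
\end{restatable}

Thus the formula of Beineke and Schwenk fails for every $s\geq4$ and all large $n$. The Hadamard examples, which we recall in Section~\ref{sec:three}, show that the condition $s\geq 4$ is necessary.

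To prove Theorem~\ref{thm:matrix}, we average codegrees against a non-negative weight. The weight is built from a function that is orthogonal to everything depending on fewer than four rows, and the terms that survive are fourth powers. Its shape is borrowed from coding theory: it is the square that occurs in Levenshtein's bound of degree three \cite{Levenshtein}, and the positivity of third moments that we use goes back to Sidel'nikov \cite{Sidelnikov}. The main difficulty is that repeated rows have huge codegree and could account for the whole gain. The idea of improving the counting bound inside a common neighborhood appears in \cite{Furedi}, and the character sum argument for the lower bound is that of Graham and Spencer \cite{GS}.

In the diagonal case $s=n$, the counting argument has been improved by Conlon \cite{Conlon} and, very recently, in \cite{Mubayi,Person,Diagonal}. Those results let $s$ grow and do not address Question~\ref{qu:main}.

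We close with the case of three rows, in which our weight is not available. A theorem of Balla \cite{Balla} on spherical codes nevertheless shows that the Hadamard examples have no analogue with more colors.

\begin{restatable}{theorem}{threethm}\label{thm:three}
For every $q\geq 3$ there exists $c>0$ such that both $r_q(K_{3,n})$ and $b_q(K_{3,n})$ are at most $q^3n-cn^{1/3}$ for all large $n$.
\end{restatable}

Consequently, the counting bound can be within $O(1)$ of the truth for infinitely many $n$ only if $s\leq 2$ or $(s,q)=(3,2)$. We do not determine the exact order of the gap for $s=3$ and $q\geq 3$.

Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:weight} develops the weighted count and proves Theorem~\ref{thm:matrix}, and Section~\ref{sec:ramsey} deduces Theorem~\ref{thm:ramsey}. In Section~\ref{sec:three}, we explain why the method needs four rows and prove Theorem~\ref{thm:three}.

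\section{Preliminaries}\label{sec:prelim}

For a 0/1-matrix $A$, we denote the set of rows by $V$ and the set of columns by $W$, with $|V|=M$ and $|W|=N$. The entry in row $x$ and column $w$ is $a_x(w)$. We write $d(x)$ for the density of $x$ and $d(R)$ for the average density of a set $R$ of rows. The symbol $\E_x$ denotes the average over $x\in V$, and we put
\begin{align*}
p_w=\E_x a_x(w),\qquad u_x(w)=a_x(w)-p_w,\qquad \kappa(w,w')=\E_x u_x(w)u_x(w').
\end{align*}
Note that $\E_xu_x(w)=0$, $|u_x(w)|\leq 1$ and $\kappa(w,w)=p_w(1-p_w)$. We write $t_+=\max(t,0)$. Implied constants may depend on $s$, $p$ and $q$, and $N$ is always assumed to be large.

\subsection{Counting and pruning}

We use the K\H{o}v\'ari--S\'os--Tur\'an argument in the following form.

\begin{lemma}[Counting]\label{lem:counting}
For every $s\geq2$ and every non-empty $R\subseteq V$,
\begin{align*}
\Delta_s(A)\geq d(R)^sN-\binom s2\frac N{|R|}.
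\end{align*}
\end{lemma}

\begin{proof}
Choose $s$ rows from $R$ uniformly and independently. By convexity, their expected codegree is at least $d(R)^sN$. The codegree is at most $\Delta_s(A)$ if the rows are distinct. Otherwise it is at most $N$, and this case has probability at most $\binom s2/|R|$.
\end{proof}

The next lemma turns a bound on the average density into a bound on the density of each row, at a cost that is negligible on the scale of $\sqrt N$.

\begin{lemma}[Pruning]\label{lem:pruning}
Fix $s\geq 2$ and $p\in(0,1)$. Suppose that $M\geq N^{1-o(1)}$, that $A$ has density at least $p-o(N^{-1/2})$, and that $\Delta_s(A)\leq p^sN+\sqrt N$. Then there is a set $R$ of at least $N^{1-o(1)}$ rows such that $\min_{x\in R}d(x)\geq p-o(N^{-1/2})$.
\end{lemma}

\begin{proof}
Let $e(x)=(d(x)-p)\sqrt N$, and choose $\e=o(1)$ with $\e\geq1/\log N$ and $\E_xe(x)\geq-\e$. Put $K=2/(sp^{s-1})$ and $V_+=\{x:e(x)>K\}$.

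Suppose that $V_+$ is non-empty, and let $\bar e>K$ be the average of $e$ over $V_+$. By Lemma~\ref{lem:counting} and the inequality $(p+t)^s\geq p^s+sp^{s-1}t$ for $t\geq 0$,
\begin{align*}
\sqrt N\geq sp^{s-1}\bar e\sqrt N-\binom s2\frac{N}{|V_+|}.
\end{align*}
As $sp^{s-1}\bar e>2$, it follows that $|V_+|\bar e=O(\sqrt N)$. The rows in $V_+$ therefore contribute $O(\sqrt N/M)=o(\e)$ to $\E_xe(x)$.

Now let $R=\{x:e(x)\geq-3\e\}$ and $\rho=|R|/M$. Then
\begin{align*}
-\e\leq\E_xe(x)\leq-3\e(1-\rho)+K\rho+o(\e).
\end{align*}
Hence $\rho\geq\e/(K+3)$, and $|R|\geq M/((K+3)\log N)$.
\end{proof}

\subsection{Character sums and sampling}

Three classical facts are needed for the lower bound. The first is Weil's estimate \cite[Theorem 5.41]{LN}.

\begin{lemma}\label{lem:weil}
Let $\ell$ be a prime and let $\chi$ be a multiplicative character of $\F_\ell$ of order $q>1$, with $\chi(0)=0$. If $g\in\F_\ell[w]$ is monic, is not a $q$th power and has $k$ distinct roots in its splitting field, then
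\begin{align*}
\Big|\sum_{w\in\F_\ell}\chi(g(w))\Big|\leq(k-1)\sqrt\ell.
\end{align*}
\end{lemma}

The second is that for fixed $q$ and large $N$, the interval $[N,N+N/(\log N)^2]$ contains a prime congruent to $1$ modulo $2q$. This follows from the prime number theorem for arithmetic progressions with its usual error term \cite{Davenport}.

The third is Hoeffding's inequality for sampling without replacement \cite{Hoeffding}. If $Z$ is a subset of an $\ell$-element set and $T$ is a uniformly random subset of size $D\geq 1$, then for all $\lambda>0$
\begin{align}\label{eq:hoeffding}
\mathbb P\big(|Z\cap T|\leq D|Z|/\ell-\lambda\big)\leq\exp(-2\lambda^2/D).
\end{align}

\section{A weighted count for finding large codegrees}\label{sec:weight}

Let $x_1,\ldots,x_4$ be independent uniformly random rows, and let
\begin{align*}
X=\sum_{w\in W}\prod_{i=1}^4a_{x_i}(w)
\end{align*}
be their codegree. The counting bound compares $\Delta_4(A)$ with $\E X$. We compare it with $\E(\psi X)/\E\psi$ for a weight $\psi\geq0$ that favors large values of $X$.

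Writing $a_x(w)=p_w+u_x(w)$ splits $X$ into sixteen terms, one for each subset of the four rows. We have little control over the signs that the proper subsets contribute to the higher moments of $X$. We therefore build the weight from the last term alone. For a set $W_0\subseteq W$, let
\begin{align*}
Y=\sum_{w\in W_0}\prod_{i=1}^4u_{x_i}(w),\qquad v=\sum_{w,w'\in W_0}\kappa(w,w')^4,\qquad F=\sum_{w,w'\in W_0}\kappa(w,w')^2.
\end{align*}
In the following inequality, $\sqrt v$ is the gain over the counting bound and $F$ measures the effect of repeated rows.

\begin{proposition}\label{prop:weight}
If every row of $A$ has density at least $\delta\geq 0$ and $v>0$, then
\begin{align*}
\Delta_4(A)\geq\delta^4N+\sqrt v-\frac{6N}{M}\left(\frac Fv+1\right).
\end{align*}
\end{proposition}

\begin{proof}
By independence, $\E Y=0$ and $\E Y^2=v$. By convexity, $\E X=\sum_wp_w^4\geq\delta^4N$. Since $\E_xu_x(w)a_x(w')=\kappa(w,w')$, we also have
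\begin{align*}
\E(XY)=\sum_{w\in W_0}\sum_{w'\in W}\kappa(w,w')^4\geq v.
\end{align*}
For the third mixed moment, we apply Jensen's inequality to the sum over $w''$ and obtain
\begin{align*}
\E(XY^2)&=\sum_{w,w'\in W_0}\sum_{w''\in W}\big(\E_xu_x(w)u_x(w')a_x(w'')\big)^4\\
&\geq N\sum_{w,w'\in W_0}\big(\E_xu_x(w)u_x(w')d(x)\big)^4\\
&=N\,\E\Big(Y^2\prod_{i=1}^4d(x_i)\Big)\geq\delta^4Nv.
\end{align*}
Now let $\psi=(Y+\sqrt v)^2$. Then $\E\psi=2v$, and the estimates above give
\begin{align}\label{eq:lower}
\E(\psi X)=\E(XY^2)+2\sqrt v\,\E(XY)+v\,\E X\geq2v\left(\delta^4N+\sqrt v\right).
\end{align}

On the other hand, $X\leq\Delta_4(A)$ if the four rows are distinct, and $X\leq N$ always. Each of the six events $x_i=x_j$ has probability $1/M$. By symmetry,
\begin{align*}
\E(\psi X)\leq2v\Delta_4(A)+\frac{6N}M\,\E(\psi\mid x_1=x_2).
\end{align*}
We have $\psi\leq2Y^2+2v$ and
\begin{align*}
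\E(Y^2\mid x_1=x_2)=\sum_{w,w'\in W_0}\big(\E_xu_x(w)^2u_x(w')^2\big)\kappa(w,w')^2\leq F.
\end{align*}
Hence $\E(\psi X)\leq2v\Delta_4(A)+12(N/M)(F+v)$. Comparing this with \eqref{eq:lower} and dividing by $2v$ completes the proof.
\end{proof}

We will have $v=\Omega(N)$, so the proposition is useful once $F$ is polynomially smaller than $N^{3/2}$. In general, $F$ can be of order $N^2$. The next lemma shows that an upper bound on the codegrees rules this out.

\begin{lemma}\label{lem:covariance}
Fix $p\in(0,1)$. Suppose that $M\geq N^{1-o(1)}$, that every row has density at least $\delta=p-o(N^{-1/2})$, and that $\Delta_4(A)\leq p^4N+\sqrt N$. Then
\begin{enumerate}
\item $\sum_w(p_w-p)^2=O(\sqrt N)$, and
\item $\sum_{w,w'}p_w^2p_{w'}^2\kappa(w,w')^2\leq N^{5/4+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the conditional expectations
\begin{align*}
h(x,y)&=\E(X\mid x_1=x,\,x_2=y)=\sum_wp_w^2a_x(w)a_y(w),\\
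h_1(x)&=\E(X\mid x_1=x)=\sum_wp_w^3a_x(w),\\
h_0&=\E X=\sum_wp_w^4.
\end{align*}
Provided that $x\neq y$, a row is repeated with conditional probability at most $6/M$ in each case. All three quantities are therefore at most $\Delta_4(A)+6N/M\leq p^4N+2\sqrt N$. Moreover, $h_0\geq\delta^4N\geq p^4N-\sqrt N$. It follows that
\begin{align}\label{eq:onesided}
h(x,y)-h_0\leq3\sqrt N\quad\text{for }x\neq y,\qquad h_1(x)-h_0\leq3\sqrt N\quad\text{for all }x.
\end{align}

For $t\geq0$ we have
\begin{align*}
t^4-p^4-4p^3(t-p)=(t-p)^2(t^2+2pt+3p^2)\geq3p^2(t-p)^2.
\end{align*}
Take $t=p_w$ and sum over $w$. As $h_0\leq p^4N+2\sqrt N$ and $\sum_w(p_w-p)\geq-\sqrt N$, this proves (i).

For (ii), let $g(x)=h_0-h_1(x)$. This function has mean zero and is at least $-3\sqrt N$, so $\E_xg(x)_+\leq3\sqrt N$. By (i) and the Cauchy--Schwarz inequality, $\sum_w|p_w-p|=O(N^{3/4})$. Thus
\begin{align*}
h_1(x)\geq p^3d(x)N-3\sum_w|p_w-p|\geq p^4N-O(N^{3/4}),
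\end{align*}
and so $g(x)\leq O(N^{3/4})$ for all $x$. Combining the two bounds on $g$ yields $\E_xg(x)_+^3=O(N^2)$.

For independent uniformly random rows $x$ and $y$, define
\begin{align*}
G=\sum_wp_w^2u_x(w)u_y(w)=\big(h(x,y)-h_0\big)+g(x)+g(y).
\end{align*}
The left-hand side of (ii) is exactly $\E G^2$. By \eqref{eq:onesided} and the bound $h(x,x)\leq N$,
\begin{align*}
G_+\leq3\sqrt N+N\cdot1_{x=y}+g(x)_++g(y)_+.
\end{align*}
Consequently,
\begin{align*}
\E G_+=O(\sqrt N)\qquad\text{and}\qquad\E G_+^3=O\big(N^{3/2}+N^3/M+N^2\big)\leq N^{2+o(1)}.
\end{align*}
To control the negative part of $G$, observe that $\E G=0$ and
\begin{align*}
\E G^3=\sum_{w,w',w''}(p_wp_{w'}p_{w''})^2\big(\E_xu_x(w)u_x(w')u_x(w'')\big)^2\geq0.
\end{align*}
Hence $\E|G|=2\E G_+$ and $\E|G|^3\leq2\E G_+^3$. By Cauchy--Schwarz,
\begin{align*}
\E G^2\leq\big(\E|G|\cdot\E|G|^3\big)^{1/2}\leq N^{5/4+o(1)},
\end{align*}
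which is (ii).
\end{proof}

We can now prove our result on matrices.

\matrixthm*

\begin{proof}
We use induction on $s$. We may assume that $\Delta_s(A)\leq p^sN+\sqrt N$, since otherwise the conclusion holds. Deleting rows cannot increase $\Delta_s$. By Lemma~\ref{lem:pruning}, we may therefore also assume that every row has density at least $\delta=p-o(N^{-1/2})$. The quantities $M$, $p_w$ and $\kappa$ now refer to the pruned matrix.

Suppose first that $s=4$, and let $W_0=\{w:p_w\geq p/2\}$. By Lemma~\ref{lem:covariance}(i), all but $o(N)$ columns satisfy $|p_w-p|\leq N^{-1/8}$. Therefore
\begin{align*}
v\geq\sum_{w\in W_0}\kappa(w,w)^4\geq\big(p^4(1-p)^4-o(1)\big)N.
\end{align*}
By Lemma~\ref{lem:covariance}(ii), we have $F\leq(2/p)^4N^{5/4+o(1)}$. Since $\delta^4N=p^4N-o(\sqrt N)$, Proposition~\ref{prop:weight} gives
\begin{align*}
\Delta_4(A)\geq p^4N+\big(p^2(1-p)^2-o(1)\big)\sqrt N-N^{1/4+o(1)},
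\end{align*}
which is the required bound.

Now let $s\geq5$. We have
\begin{align*}
\E_x\E_y\sum_wa_x(w)a_y(w)=\sum_wp_w^2\geq d(V)^2N\geq\delta\cdot\E_xd(x)N.
\end{align*}
So there is a row $x$ with $\E_y\sum_wa_x(w)a_y(w)\geq\delta\,d(x)N$. Let $A'$ be obtained from $A$ by keeping only the $N'=d(x)N$ columns in which $x$ has a one and then deleting $x$.

The matrix $A'$ has $M-1$ rows and density at least $\delta-1/(M-1)$. As $\delta N\leq N'\leq N$, it satisfies the hypotheses of the theorem with $N'$ in place of $N$. By induction,
\begin{align*}
\Delta_s(A)\geq\Delta_{s-1}(A')\geq p^{s-1}N'+\big((1-p)^2-o(1)\big)\sqrt{p^{s-1}N'}.
\end{align*}
Finally, $p^{s-1}N'\geq p^sN-o(\sqrt N)$, and the result follows.
\end{proof}

\section{The weighted count in edge colorings}\label{sec:ramsey}

In a $q$-coloring of $K_N$ or $K_{N,N}$, let $A$ be the adjacency matrix, respectively the bipartite adjacency matrix, of the most popular color. This is an $N\times N$ matrix of density at least $1/q-1/N$. If $\Delta_s(A)\geq n$, then the coloring contains a monochromatic $K_{s,n}$. In the case of $K_N$, the two sides of this copy are disjoint because $A$ has zero diagonal. Lemma~\ref{lem:counting} now gives \eqref{eq:counting}, and Theorem~\ref{thm:matrix} will give our improvement.

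Before turning to that, we construct colorings in which all codegrees are small. Power residue colorings have this property but exist only for special orders, and the known bounds on gaps between primes exceed $\sqrt N$. We bridge the gaps by deleting vertices at random.

\begin{lemma}\label{lem:construction}
Fix $s,q\geq2$. For all large $N$, there is a $q$-coloring of $K_N$ in which any $s$ vertices have at most $N/q^s+(s-1+o(1))\sqrt N$ common neighbors in each color. The same holds for $K_{N,N}$ and any $s$ vertices on the same side.
\end{lemma}

\begin{proof}
Choose a prime $\ell\equiv1\pmod{2q}$ with $0\leq D:=\ell-N\leq N/(\log N)^2$, and let $\chi$ be a character of $\F_\ell$ of order $q$. Since $\chi(-1)=1$, we may color each pair $\{x,w\}\subseteq\F_\ell$ with $\chi(w-x)$.

Fix distinct $x_1,\ldots,x_s$ and a color $\zeta$, and let $Z$ be their common neighborhood in that color. The sum $1+\sum_{j=1}^{q-1}\zeta^{-j}\chi(t)^j$ equals $q$ if $\chi(t)=\zeta$, equals $1$ if $t=0$, and vanishes otherwise. Hence
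\begin{align*}
q^s|Z|\leq\sum_{w\in\F_\ell}\prod_{i=1}^s\Big(1+\sum_{j=1}^{q-1}\zeta^{-j}\chi(w-x_i)^j\Big).
\end{align*}
When we expand the product, one term contributes $\ell$. Each of the other $q^s-1$ terms is a root of unity times a sum $\sum_w\chi\big(\prod_i(w-x_i)^{j_i}\big)$, where $0\leq j_i<q$ and some $j_i$ is non-zero. By Lemma~\ref{lem:weil},
\begin{align*}
|Z|\leq\ell/q^s+(s-1)\sqrt\ell.
\end{align*}

If $D>0$, delete a uniformly random set of $D$ vertices, and apply \eqref{eq:hoeffding} with $\lambda=\sqrt{sD\log\ell}=o(\sqrt N)$. There are at most $q\ell^s$ sets $Z$ to consider, and $q\ell^s\cdot\ell^{-2s}<1$. So for some choice of the deleted set, every $Z$ retains at most
\begin{align*}
|Z|N/\ell+\lambda\leq N/q^s+(s-1)\sqrt N+\lambda
\end{align*}
vertices. This proves the statement for $K_N$.

For $K_{N,N}$, take two copies of the vertex set of this coloring. Give the edge between copies of distinct vertices $x$ and $w$ the color of $\{x,w\}$, and color the remaining perfect matching arbitrarily. Each common neighborhood grows by at most $s$.
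\end{proof}

\ramseythm*

\begin{proof}
Fix $\gamma>0$ and let $p=1/q$. For the first inequality, take
\begin{align*}
N=\left\lceil q^s\left(n-\big((1-p)^2-\gamma\big)\sqrt n\right)\right\rceil,
\end{align*}
so that $\sqrt{p^sN}=(1+o(1))\sqrt n$. By Theorem~\ref{thm:matrix}, the matrix of the most popular color in any $q$-coloring of $K_N$ or $K_{N,N}$ satisfies
\begin{align*}
\Delta_s(A)\geq n+(\gamma-o(1))\sqrt n\geq n.
\end{align*}
Thus $f(n)\leq N$ for large $n$.

For the second inequality, take
\begin{align*}
N=\left\lfloor q^s\left(n-\big((s-1)q^{s/2}+\gamma\big)\sqrt n\right)\right\rfloor,
\end{align*}
so that $\sqrt N\leq q^{s/2}\sqrt n$. In the colorings from Lemma~\ref{lem:construction}, any $s$ vertices have at most $n-(\gamma-o(1))\sqrt n<n$ common neighbors in each color. Thus $f(n)>N$ for large $n$. As $\gamma$ was arbitrary, the theorem follows.
\end{proof}

\section{Three rows}\label{sec:three}

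The proof of Proposition~\ref{prop:weight} gives nothing for fewer than four rows. With two rows, the term $\E(Y^2\mid x_1=x_2)$ is typically of order $N^2$ and outweighs the gain. With three rows, the fourth powers become cubes, which may be negative.

At density $1/2$, the conclusion itself is false for three rows, as the example of \cite{BS} shows. Let $n-1$ be a power of two, and let $H$ be Sylvester's symmetric Hadamard matrix of order $4(n-1)$. Color the edges of $K_N$ or $K_{N,N}$, where $N=8(n-1)$, according to the signs in
\begin{align*}
\begin{pmatrix}H&-H\\-H&H\end{pmatrix}.
\end{align*}
Consider three distinct rows. If two of them are negatives of each other, they agree in no column. Otherwise, the entrywise product of any one, two or three of them sums to zero. They then have exactly $n-1$ common columns of each sign. Hence $r_2(K_{3,n})$ and $b_2(K_{3,n})$ are both at least $8n-7$.

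Below density $1/2$, the neighborhood of a typical row contains fewer than half of the columns. Restricting the other rows to it gives a spherical code with too many points, and the following result \cite{Balla} applies.

\begin{theorem}[Balla]\label{thm:balla}
If $0\leq\alpha=o(r^{-2/3})$, then every set of unit vectors in $\R^r$ with pairwise inner products at most $\alpha$ has size at most $(2+o(1))r$.
\end{theorem}

\begin{proposition}\label{prop:three}
For every $p\in(0,1/2)$ there exists $c>0$ such that, for large $N$, every $N\times N$ 0/1-matrix $A$ of density at least $p-1/N$ satisfies $\Delta_3(A)\geq p^3N+cN^{1/3}$.
\end{proposition}

\begin{proof}
If not, there is a sequence of such matrices for which
\begin{align*}
E:=(\Delta_3(A)-p^3N)_++10=o(N^{1/3}).
\end{align*}
Let $\Lambda=p^3N+E$. Averaging the codegree of three rows over one, two or all three of them gives
\begin{align*}
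h(x,y)=\sum_wp_wa_x(w)a_y(w),\qquad h_1(x)=\sum_wp_w^2a_x(w),\qquad h_0=\sum_wp_w^3.
\end{align*}
Provided that $x\neq y$, each of these is at most $\Delta_3(A)+3\leq\Lambda$. By convexity, $h_0\geq p^3N-3$, and so $\E_x(\Lambda-h_1(x))\leq2E$.

Summing the inequality $t^3-p^3-3p^2(t-p)\geq2p(t-p)^2$ over $t=p_w$ shows that
\begin{align}\label{eq:columns}
\sum_w(p_w-p)^2=O(E)=o(N).
\end{align}
In particular, $A$ has density $p+o(1)$.

Fix $p'\in(p,1/2)$ and $0<\e<\min(1-p/p',\,1-2p')$. By Markov's inequality, the proportion of rows with $d(x)>p'$ is at most $p/p'+o(1)$. Likewise, the proportion with $\Lambda-h_1(x)>2E/\e$ is at most $\e$. We may therefore fix a row $x$ with
\begin{align*}
d(x)\leq p'\qquad\text{and}\qquad h_1(x)\geq\Lambda-2E/\e.
\end{align*}
Let $W_x$ be the set of columns in which $x$ has a one. Since $|W_x|\geq h_1(x)$, we have $p^3N/2\leq|W_x|\leq p'N$.

As $\E_yh(x,y)=h_1(x)$ and $h(x,x)\leq N$,
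\begin{align*}
\sum_{y\neq x}\big(\Lambda-h(x,y)\big)\leq2NE/\e+N\leq3NE/\e.
\end{align*}
The summands are non-negative. Hence there is a set $R$ of at least $(1-\e)N-1$ rows $y\neq x$ with $h(x,y)\geq\Lambda-3E/\e^2$.

Let $\tilde u_y$ be the restriction of $u_y$ to $W_x$. For distinct $y,z\in R$,
\begin{align*}
\langle\tilde u_y,\tilde u_z\rangle=\sum_wa_x(w)a_y(w)a_z(w)-h(x,y)-h(x,z)+h_1(x)\leq6E/\e^2.
\end{align*}
By \eqref{eq:columns}, all but $o(N)$ columns satisfy $p/2\leq p_w\leq1-p/2$. For these columns $u_y(w)^2\geq p^2/4$, and so $\|\tilde u_y\|^2=\Omega(N)$ for every $y$.

After normalization, we have $|R|$ unit vectors in $\R^{W_x}$ whose pairwise inner products are at most $O(E/N)=o(|W_x|^{-2/3})$. Theorem~\ref{thm:balla} gives $(1-\e)N-1\leq(2p'+o(1))N$, which contradicts the choice of $\e$.
\end{proof}

\threethm*

\begin{proof}
Let $c$ be the constant from Proposition~\ref{prop:three} for $p=1/q$, and take $N=\lceil q^3(n-cn^{1/3})\rceil$. For large $n$ we have $N\geq n$, so the matrix of the most popular color satisfies
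\begin{align*}
\Delta_3(A)\geq N/q^3+cN^{1/3}\geq n.
\end{align*}
Both Ramsey numbers are therefore at most $N\leq q^3n-cn^{1/3}$.
\end{proof}

By Lemma~\ref{lem:construction}, the gap in Theorem~\ref{thm:three} is $O(\sqrt n)$. We do not know which of the two exponents is closer to the truth.

\begin{question}
Let $q\geq3$. Is it true that $r_q(K_{3,n})=q^3n-\Theta(\sqrt n)$?
\end{question}

The exponent $-2/3$ in Theorem~\ref{thm:balla} is best possible \cite{Balla}. A positive answer would thus have to use more than the spherical code in a single neighborhood. A negative answer would require colorings in which all of these codes, one for each vertex and color, have maximal inner product $o(N^{-1/2})$ at the same time.

\end{document}
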